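# Homogenisation of the nonlinear filter: effective observations for multiscale data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit of the optimal filter for a fast-slow diffusion whose fast variable is visible in the data. In general the limit is not the filter of the homogenised model. It is the filter of the homogenised signal given a larger, effective observation, which is described by one operator obtained from a cell problem. The main hypothesis, beyond those of classical homogenisation, is that the filter of the fast variable forgets its initial condition, at no prescribed rate. We give a necessary and sufficient condition for the homogenised filter to be asymptotically optimal. The condition holds for physical Brownian motion in a magnetic field. It fails for every nonconstant periodic potential, where the homogenised filter can lose an arbitrarily large factor in posterior variance.

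## 1 Introduction

Filtering is nearly always done with a model that is simpler than the system producing the data. When the system has a fast and a slow component, homogenisation supplies the usual justification. As the scale parameter $\varepsilon$ tends to zero, the slow signal and the observation converge in law to a diffusion model, and one filters with that reduced model.

This practice raises two questions. The first is *robustness*: can a filter designed for the reduced model be run on multiscale data? Coghi, Nilssen, Nüsken and Reich [6] address it for the ensemble Kalman filter, by making the filter a continuous function of a rough path lift of the data. The second is *optimality*: is the reduced filter the right target? In other words, does the Bayesian posterior of the true model converge to it? Convergence in law does not decide this, because conditional expectations are not weakly continuous.

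The existing homogenisation theorems for filters of diffusions [2, 3, 9, 16, 18] treat fast variables that are asymptotically invisible in the data, and they recover the reduced filter. In all three examples of [6], however, the fast variable enters the observation at order $1/\varepsilon$. For such data it has, to our knowledge, not been known whether the optimal filter has a limit, or what that limit is.

In this paper we identify the limit. The small scales of the data carry information about the slow signal which survives as $\varepsilon\to0$, although it disappears from the limiting observation path and from its Lévy area. We show that this information is equivalent to additional observation channels with white noise, and we obtain their strength from the fast dynamics alone.

### 1.1 Setting and main results

Fix $T>0$. The slow signal $X^\varepsilon\in\mathbb R^D$, the fast variable $Z^\varepsilon\in\mathcal Z$ and the observation $Y^\varepsilon\in\mathbb R^d$ solve

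$$
\begin{aligned}
dX^\varepsilon_t&=\varepsilon^{-1}a(X^\varepsilon_t,Z^\varepsilon_t)\,dt+b(X^\varepsilon_t,Z^\varepsilon_t)\,dt+s(X^\varepsilon_t,Z^\varepsilon_t)\,dB^\varepsilon_t,\\
dZ^\varepsilon_t&=\varepsilon^{-2}g(Z^\varepsilon_t)\,dt+\varepsilon^{-1}\sigma(Z^\varepsilon_t)\,dB^\varepsilon_t,\\
dY^\varepsilon_t&=\varepsilon^{-1}k(Z^\varepsilon_t)\,dt+\Gamma\,dB^\varepsilon_t,\qquad Y_0^\varepsilon=0,\\
dB^\varepsilon_t&=u(X^\varepsilon_t,Z^\varepsilon_t)\,dt+dW_t .
\end{aligned}\tag{1.1}
$$

Here $\mathcal Z$ is a Euclidean space or a flat torus, $W$ is a Brownian motion in $\mathbb R^{d_w}$, and $\Gamma$ is a constant matrix with $\Gamma\Gamma^\top>0$. The three equations share their noise, so correlations are allowed. Through $u$, the slow variable contributes a drift of order $\varepsilon^{-1}$ to $Z^\varepsilon$ and the sensor function $\Gamma u$ to $Y^\varepsilon$.

Let $\mathcal Y^\varepsilon_t$ be the filtration of $Y^\varepsilon$. We study the posterior of the whole slow path and the filter,

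$$\boldsymbol\pi^\varepsilon_t=\mathrm{Law}(X^\varepsilon\mid\mathcal Y^\varepsilon_t),\qquad \pi^\varepsilon_t=\mathrm{Law}(X^\varepsilon_t\mid\mathcal Y^\varepsilon_t).$$

Setting $u=0$ and rescaling time gives the *cell system*

$$dz_t=g(z_t)\,dt+\sigma(z_t)\,dB_t,\qquad dy_t=k(z_t)\,dt+\Gamma\,dB_t,\qquad z_0\sim\mu,\quad y_0=0,\tag{1.2}$$

where $B$ is a Brownian motion. We write $\mathcal L$ for the generator of $z$ and $\mathcal Y_t$ for the filtration of $y$.

**Assumption 1.**

(i) The functions $g,\sigma,k$ are smooth, with polynomially growing derivatives. The process $z$ does not explode, $\mu$ is an invariant law with finite moments of all orders, and $(z_{iK})_{i\ge0}$ is ergodic for every $K\in\mathbb N$.

(ii) The cell filter is stable: as $K\to\infty$ in $\mathbb N$,
$$\beta(K):=\mathbb E\,\big\|\mathrm{Law}(z_K\mid\mathcal Y_K,z_0)-\mathrm{Law}(z_K\mid\mathcal Y_K)\big\|_{TV}\longrightarrow0 .$$

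Appendix A verifies (ii) for elliptic cell systems on a torus, and for elliptic cell systems with constant $\sigma$.

**Assumption 2.**

(i) The functions $a,b,s,u$ are smooth, and there are smooth correctors $\chi(x,z)$ and $\kappa(z)$ with $\mathcal L\chi=-a$ and $\mathcal L\kappa=-k$. Locally uniformly in $x$, all these functions and their derivatives grow at most polynomially in $z$, and $u$ is bounded in $z$.

(ii) We have $Z_0^\varepsilon=Z_0\sim\mu$. The variable $X_0^\varepsilon$ is a function of $(X_0,Z_0)$ and converges in probability to $X_0$, where $X_0,Z_0,W$ are independent.

(iii) The solutions of (1.1), and of (1.4) below, do not explode.

We first recall the classical limit. Let $H=L^2(\mu;\mathbb R^{d_w})$. We regard $u(x)=u(x,\cdot)$ and the rows

$$S_i(x)=s_i(x,\cdot)+\partial_z\chi_i(x,\cdot)\,\sigma,\qquad \eta_j=\Gamma_j+\partial_z\kappa_j\,\sigma\tag{1.3}$$

as elements of $H$, and we put
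$$\bar b(x)=\int\Big(b+\partial_x\chi\,a+\sum_{i,l}(s\sigma^\top)_{il}\,\partial_{x_i}\partial_{z_l}\chi\Big)(x,z)\,\mu(dz).$$
With $\bar W$ a cylindrical Brownian motion on $H$, the homogenised model is

$$dM_t=u(X_t)\,dt+d\bar W_t,\qquad dX_t=\bar b(X_t)\,dt+\langle S(X_t),dM_t\rangle,\qquad \bar Y^j_t=M_t(\eta_j).\tag{1.4}$$

The *reduced* posterior $\bar{\boldsymbol\pi}_t$ and the reduced filter $\bar\pi_t$ are the conditional laws of $X$ and $X_t$ given $\bar Y|_{[0,t]}$.

The new object is the following. For $f\in H$ let
$$m_t(f)=\int_0^tf(z_r)\cdot dB_r,\qquad n_t(f)=\mathbb E[m_t(f)\mid\mathcal Y_t].$$
We define the *observability operator* $\mathcal O$ on $H$ by

$$\langle f,\mathcal Of\rangle=\lim_{t\to\infty}\frac1t\,\mathbb E\,n_t(f)^2 .\tag{1.5}$$

With an independent cylindrical Brownian motion $\bar W'$, the *effective observation* is

$$N_t(f)=M_t(\mathcal Of)+\bar W'_t\big((\mathcal O-\mathcal O^2)^{1/2}f\big),\qquad f\in H.\tag{1.6}$$

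Let $\mathcal N_t$ be its filtration, and let $\boldsymbol\pi_t$ and $\pi_t$ be the conditional laws of $X$ and $X_t$ given $\mathcal N_t$. Finally, let $N^\varepsilon_t(f)$ be the functional $\varepsilon\,n_{t/\varepsilon^2}(f)$ evaluated on the rescaled data $r\mapsto\varepsilon^{-1}Y^\varepsilon_{\varepsilon^2r}$.

**Theorem 1.1.** *Let Assumptions 1 and 2 hold. The limit (1.5) exists and defines a self-adjoint operator with $0\le\mathcal O\le1$ and $\mathcal O\eta_j=\eta_j$ for all $j$. As $\varepsilon\to0$,*
$$(X^\varepsilon,Y^\varepsilon,\boldsymbol\pi^\varepsilon)\longrightarrow(X,\bar Y,\boldsymbol\pi)$$
*in law, for the topology of uniform convergence on $[0,T]$. In particular, $\pi^\varepsilon\to\pi$ in law in $C([0,T];\mathcal P(\mathbb R^D))$. The convergence holds jointly with $N^\varepsilon_t(f)\to N_t(f)$ for any finite set of pairs $(t,f)$.*

The limit is again a filtering problem with correlated noise. Its sensor function is $\mathcal Ou$, and it contains the classical observation, since $N(\eta_j)=\bar Y^j$.

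If all $S_i(x)$ and $u(x)$ lie in the span of $f_1,\dots,f_r$, only the channels $N(f_1),\dots,N(f_r)$ matter, because the $\mathcal O$-orthogonal complement of this span contributes independent noise. The last sentence of the theorem shows that the statistics $N^\varepsilon$ are asymptotically sufficient. They are computed from the data using the cell system only.

Let $\Pi$ be the orthogonal projection onto $\mathrm{span}(\eta_1,\dots,\eta_d)$. Replacing $\mathcal O$ by $\Pi$ in (1.6) gives back the reduced model. Thus $\mathcal D=\mathcal O-\Pi\ge0$ measures the information that homogenisation discards.

**Theorem 1.2.** *Let Assumptions 1 and 2 hold. If*
$$\mathcal DS_i(x)=0\ \text{ for all }i,x,\qquad\text{and}\qquad \mathcal Du(x)\ \text{ does not depend on }x,\tag{1.7}$$
*then $\boldsymbol\pi=\bar{\boldsymbol\pi}$. Conversely, suppose that $u$ is bounded and that (1.4) does not explode from any starting point. If $\pi=\bar\pi$ for every initial law, then (1.7) holds.*

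Both alternatives occur among the examples of [6], which we recall in Section 6.

**Theorem 1.3.**

*(a) For the model driven by physical Brownian motion in a magnetic field, (1.7) holds. The reduced filter is asymptotically optimal.*

*(b) For a particle in a two-scale potential, (1.7) fails for every nonconstant smooth periodic part and every observation noise level $R>0$. Suppose in addition that the large-scale potential is quadratic and known, and that $X_0=0$. Then $\pi_t$ and $\bar\pi_t$ are Gaussian, and their variances satisfy, for every $t>0$,*
$$P(t)<\bar P(t),\qquad\qquad \lim_{R\to0}\frac{P(t)}{\bar P(t)}=0 .$$

**Our contributions and structure of the paper.**

- We construct $\mathcal O$ from a subadditive cell problem and prove a conditional invariance principle under qualitative filter stability (Section 4).
- We derive the limit of the optimal filter and the criterion for optimality of the reduced filter (Section 5).
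- We decide the criterion for the two stochastic examples of [6] (Section 6).

Section 2 discusses earlier work and Section 3 collects preliminaries. We obtain no rate of convergence. We do not treat fast dynamics that depend on $X^\varepsilon$ at leading order, nor the deterministic Lorenz-63 example of [6].

## 2 Background in multiscale filtering, robustness and filter stability

### 2.1 Filtering in multiscale systems

Homogenisation of filters goes back to Bensoussan and Blankenship [3] and to the work described in Kushner's monograph [12]. Dimension reduction for fast-slow diffusions was proved in [16] and, with a rate, in [9]. Beeson, Namachchivaya and Perkowski [2] added an intermediate scale and correlation between the slow and the observation noise, and [18] treats Lévy noise.

The theorems in [2, 9] allow the fast dynamics to depend on the slow variable at leading order, which we do not. On the other hand, they correspond in our notation to $k=0$ and $\sigma\Gamma^\top=0$. In that case $y$ is a Brownian motion independent of $z$, so $n_t(f)=m_t(\Pi f)$ and $\mathcal O=\Pi$. This explains why the reduced filter appears there.

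The closest precursor of our limit is due to Goggin [8]; see also Liptser and Zeitouni [14]. She considered difference equations with independent non-Gaussian observation errors and found that the filters can converge to a limit other than the filter of the limit. There the effective observation is obtained by applying a fixed score function to each datum. In (1.1) a hidden fast state couples all the data, and no such formula is available.

### 2.2 Robust filtering

Robust filters are continuous functions of the observation path [5] or, for correlated noise, of its rough path lift [6, 7]. On multiscale data they are combined with subsampling or area corrections [6, 17, 19].

Theorem 1.1 shows what this continuity costs. Let $\varphi$ be bounded and continuous, and let $\Phi$ be a fixed bounded continuous function of the data on $[0,t]$. Then
$$\mathbb E|\varphi(X^\varepsilon_t)-\Phi(Y^\varepsilon)|^2\to\mathbb E|\varphi(X_t)-\Phi(\bar Y)|^2\ge\mathbb E|\varphi(X_t)-\bar\pi_t(\varphi)|^2 .$$
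The same bound holds for continuous functions of a lift, whenever the lifts converge jointly with $X^\varepsilon$ to a function of $\bar Y$. The optimal risk converges instead to $\mathbb E|\varphi(X_t)-\pi_t(\varphi)|^2$. If $\pi_t\neq\bar\pi_t$, this is strictly smaller for some $\varphi$.

### 2.3 Filter stability and Fisher information

The variable $n_t(f)$ is the score of $y|_{[0,t]}$ for the perturbation $dB\mapsto dB+\lambda f(z)\,dt$. Hence $\mathcal O$ is the Fisher information rate of the cell system. Our conditional invariance principle is related to local asymptotic normality under information loss [13] and for finite hidden Markov models [4]. It requires no mixing rate.

Stability in the sense of Assumption 1(ii) is known for broad classes of ergodic signals with nondegenerate observations, by work of van Handel [22] and Tong and van Handel [21]. Proposition A.1 is a result of this kind, and we include a short proof. Revealing the hidden state at sparse times, as we do in Section 4, is a familiar device in information theory. The use of a subadditive quantity is borrowed from stochastic homogenisation.

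## 3 Preliminaries

### 3.1 Notation

Spaces of probability measures carry the weak topology. We write $\|\cdot\|_{TV}$ for the total mass norm, $\|\cdot\|$ for the norm of $H$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For the cell system we put

$$\mathcal F_t=\sigma(z_0,B_r:r\le t),\qquad\mathcal F^t=\sigma(z_t,B_r-B_t:r\ge t),\qquad \mathcal Y_{r,t}=\sigma(y_v-y_r:r\le v\le t).$$

The $\sigma$-fields $\mathcal F_t$ and $\mathcal F^t$ are conditionally independent given $z_t$. This has the following consequence.

**(M)** Condition on $\mathcal Y_t$ and on the values of $z$ at times $0=r_0<\dots<r_J\le t$. Then the pieces of $(z,B-B_{r_i})$ on the intervals $[r_i,r_{i+1}]$ are independent. The law of each piece depends only on $z_{r_i}$, $z_{r_{i+1}}$ and the increments of $y$ on its interval.

### 3.2 Conditional laws

For random elements $U,V$ of Polish spaces and a $\sigma$-field $\mathcal C$, let
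$$\beta(U,V\mid\mathcal C)=\mathbb E\,\|\mathrm{Law}(U\mid\mathcal C,V)-\mathrm{Law}(U\mid\mathcal C)\|_{TV}.$$
This is the mean distance between the conditional joint law and the product of its marginals, so it is symmetric in $U$ and $V$. In particular $\beta(K)=\beta(z_0,z_K\mid\mathcal Y_K)$. If $\mathcal A\subset\mathcal C$ and $\mathcal C\vee\sigma(V)\subset\mathcal B$, then Jensen's inequality and the triangle inequality give

$$\beta(U,V\mid\mathcal C)\le2\,\mathbb E\,\|\mathrm{Law}(U\mid\mathcal B)-\mathrm{Law}(U\mid\mathcal A)\|_{TV}.\tag{3.1}$$

**Lemma 3.1.** *Let $|U|,|U'|\le1$ and $\mathbb P((U,V)\ne(U',V'))\le\delta$. Then $\|\mathbb E[U\mid V]-\mathbb E[U'\mid V']\|_1\le6\delta$.*

*Proof.* Write the two conditional expectations as $F(V)$ and $F'(V')$, with $|F|,|F'|\le1$. Let $G=\operatorname{sign}(F-F')$. Then
$$\mathbb E|F(V)-F'(V)|=\mathbb E[G(V)(U-F'(V))]\le\mathbb E[G(V')(U'-F'(V'))]+4\delta=4\delta .$$
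Moreover $\mathbb E|F'(V)-F'(V')|\le2\delta$. ∎

We use two published tightness criteria.

- *Aldous [1].* If uniformly bounded càdlàg martingales converge to a continuous martingale in finite-dimensional distributions, then they converge in law in the Skorokhod topology.
- *Jakubowski [10].* A sequence of càdlàg processes in a Polish space is tight if two conditions hold. The processes stay in compact sets with uniformly high probability. Their images are tight under each member of a family of continuous real functions that separates points and is closed under addition.

## 4 The cell problem

Throughout this section Assumption 1 holds, and expectations refer to the law $\mathbb Q$ of the cell system.

### 4.1 The observability operator

Filter stability enters only through the next lemma. It says that knowing the two endpoints of the hidden path changes the estimate of $m_t$ by $o(\sqrt t)$.

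**Lemma 4.1.** *For every $f\in H$, as $t\to\infty$,*
$$\big\|\mathbb E[m_t(f)\mid z_0,\mathcal Y_t,z_t]-n_t(f)\big\|_2=o(\sqrt t).$$

*Proof.* The left side is at most $\sqrt t\,\|f\|$, and the expression inside the norm is linear in $f$. We may therefore assume that $f$ is bounded. Fix $K\in\mathbb N$, let $t>2K$, and put $m'=m_{t-K}(f)-m_K(f)$. Then
$$\|m_t(f)-m'\|_2=\sqrt{2K}\,\|f\|,\qquad\|m'\|_4\le C\sqrt t .$$

By the Markov property, $\mathrm{Law}(z_0\mid\mathcal Y_K\vee\mathcal F^K)=\mathrm{Law}(z_0\mid\mathcal Y_K,z_K)$. The variables $m'$, $z_t$ and $y|_{[0,t]}$ are measurable for $\mathcal Y_K\vee\mathcal F^K$. So (3.1), with $\mathcal A=\mathcal Y_K$, gives
$$\beta(z_0,m'\mid\mathcal Y_t\vee\sigma(z_t))\le2\beta(K).$$

Similarly, $\mathrm{Law}(z_t\mid\mathcal F_{t-K}\vee\mathcal Y_{t-K,t})=\mathrm{Law}(z_t\mid z_{t-K},\mathcal Y_{t-K,t})$. Stationarity and (3.1), with $\mathcal A=\mathcal Y_{t-K,t}$, give
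$$\beta(z_t,m'\mid\mathcal Y_t)\le2\beta(K).$$

Let $\nu_1=\mathrm{Law}(m'\mid z_0,\mathcal Y_t,z_t)$ and $\nu_2=\mathrm{Law}(m'\mid\mathcal Y_t)$. By the symmetry of $\beta$, the two bounds imply $\mathbb E\|\nu_1-\nu_2\|_{TV}\le4\beta(K)$. Two applications of the Cauchy–Schwarz inequality yield
$$\mathbb E\Big|\int x\,d(\nu_1-\nu_2)\Big|^2\le\mathbb E\Big[\|\nu_1-\nu_2\|_{TV}\int x^2\,d(\nu_1+\nu_2)\Big]\le C\,\beta(K)^{1/2}\,t .$$
Divide by $t$, let $t\to\infty$, and then let $K\to\infty$. ∎

Put $o_t(f)=\mathbb E\,n_t(f)^2$ and $\bar o_t(f)=\mathbb E\big(\mathbb E[m_t(f)\mid z_0,\mathcal Y_t,z_t]\big)^2$. For blocks of length $K$, define
$$n^K_i(f)=\mathbb E\big[m_{(i+1)K}(f)-m_{iK}(f)\mid z_{iK},\mathcal Y_{iK,(i+1)K},z_{(i+1)K}\big].$$

**Proposition 4.2.** *The limit (1.5) exists and defines a self-adjoint operator with $0\le\mathcal O\le1$. For every $f\in H$,*
$$\langle f,\mathcal Of\rangle=\lim_{t\to\infty}\frac{\bar o_t(f)}t=\inf_{t>0}\frac{\bar o_t(f)}t ,\tag{4.1}$$
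*and for every $K\in\mathbb N$,*
$$\lim_{t\to\infty}\frac1t\,\Big\|\sum_{0\le i<\lfloor t/K\rfloor}n_i^K(f)-n_t(f)\Big\|_2^2=\frac{\bar o_K(f)}K-\langle f,\mathcal Of\rangle=:\delta_K(f).\tag{4.2}$$
*If the corrector $\kappa$ of Assumption 2 exists, then $\mathcal O\eta_j=\eta_j$.*

*Proof.* By (M), the conditional expectation of $m_{t+r}$ given $(z_0,z_t,z_{t+r},\mathcal Y_{t+r})$ is the sum of two block estimates. The first is $\mathcal F_t$-measurable, and the second has mean zero given $\mathcal F_t$. They are therefore orthogonal. Removing $z_t$ from the conditioning can only decrease the second moment, so
$$\bar o_{t+r}\le\bar o_t+\bar o_r .$$
Since $0\le\bar o_t(f)\le t\|f\|^2$, Fekete's lemma shows that $\bar o_t/t$ converges to its infimum. Lemma 4.1 says that $\bar o_t-o_t=o(t)$. Thus (1.5) exists and (4.1) holds. The limit is a quadratic form between $0$ and $\|f\|^2$, which defines $\mathcal O$.

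Let $t'=K\lfloor t/K\rfloor$. By (M), the sum in (4.2) is the conditional expectation of $m_{t'}$ given $\mathcal Y_{t'}$ and $z_0,z_K,\dots,z_{t'}$. Its terms are orthogonal, so its squared distance from $n_{t'}$ equals $t'\bar o_K/K-o_{t'}$. Also $n$ is a $(\mathcal Y_t)$-martingale, so $\|n_t-n_{t'}\|_2^2=o_t-o_{t'}=o(t)$. This proves (4.2).

Finally, Itô's formula gives $y^j_t=m_t(\eta_j)+\kappa_j(z_0)-\kappa_j(z_t)$. Hence $m_t(\eta_j)-n_t(\eta_j)$ is bounded in $L^2$. It follows that $\langle\eta_j,(1-\mathcal O)\eta_j\rangle=0$, and so $\mathcal O\eta_j=\eta_j$. ∎

### 4.2 A conditional invariance principle

Under $\mathbb Q$ we set
$$Z_t^\varepsilon=z_{t/\varepsilon^2},\quad B^\varepsilon_t=\varepsilon B_{t/\varepsilon^2},\quad Y_t^\varepsilon=\varepsilon y_{t/\varepsilon^2},\quad M^\varepsilon_t(f)=\varepsilon m_{t/\varepsilon^2}(f).$$
Then $N^\varepsilon_t(f)=\mathbb E[M^\varepsilon_t(f)\mid\mathcal Y^\varepsilon_t]$. For a step function $\lambda=\sum_j\lambda_j1_{(t_{j-1},t_j]}$ on $[0,T]$ with values in $H$, write
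$$M^\varepsilon(\lambda)=\sum_j\big(M^\varepsilon_{t_j}(\lambda_j)-M^\varepsilon_{t_{j-1}}(\lambda_j)\big),$$
and define $N^\varepsilon(\lambda)$ in the same way. On the limiting side, $M$ is a cylindrical Brownian motion under $\mathbb Q$, and $N$ is given by (1.6).

**Proposition 4.3.** *For every step function $\lambda$ and every $t\in[0,T]$,*
$$\mathbb E\big[e^{iM^\varepsilon(\lambda)}\mid\mathcal Y^\varepsilon_t\big]-\exp\Big(iN^\varepsilon(\lambda1_{[0,t]})-\frac12\int_0^T\|\lambda\|^2dr+\frac12\int_0^t\langle\lambda,\mathcal O\lambda\rangle dr\Big)\to0\tag{4.3}$$
*in $L^1(\mathbb Q)$. Moreover, $(M^\varepsilon,N^\varepsilon)\to(M,N)$ in finite-dimensional distributions, and the expression in (4.3) vanishes when written for $(M,N,\mathcal N_t)$.*

*Proof.* We have $\|N_t^\varepsilon(f)\|_2\le\|M_t^\varepsilon(f)\|_2=\sqrt t\|f\|$, so we may assume that the $\lambda_j$ are bounded functions.

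*The future.* Consider the martingale $A_r=M^\varepsilon(\lambda1_{(t,r]})$. Its bracket $\langle A\rangle_T$ is bounded uniformly in $\varepsilon$. By the ergodic theorem it converges in $L^1$ to $\int_t^T\|\lambda\|^2dr$. Since $\mathbb E[e^{iA_T+\langle A\rangle_T/2}\mid\mathcal F_{t/\varepsilon^2}]=1$, we obtain
$$\mathbb E[e^{iA_T}\mid\mathcal F_{t/\varepsilon^2}]\to\exp\Big(-\frac12\int_t^T\|\lambda\|^2dr\Big)\quad\text{in }L^1 .$$
It therefore suffices to prove (4.3) when $\lambda$ vanishes after time $t$.

*The past.* Fix $K\in\mathbb N$ and round each $t_j/\varepsilon^2$ down to a multiple of $K$. Up to an error $O(\varepsilon\sqrt K)$ in $L^2$,
$$M^\varepsilon(\lambda)=\varepsilon\sum_{l<J}\xi_l,\qquad J=\lfloor t/(K\varepsilon^2)\rfloor .$$
Here $\xi_l$ is the increment of $m(\lambda_j)$ on the $l$-th block, for the appropriate $j=j(l)$.

Let $\mathcal G=\mathcal Y^\varepsilon_t\vee\sigma(z_{lK}:l\le J)$. By (M), the $\xi_l$ are independent given $\mathcal G$. Their conditional means are $\hat\xi_l=n_l^K(\lambda_j)$. Their conditional variances $v_l$ are functions of the $l$-th block, with $\mathbb Ev_l=K\|\lambda_j\|^2-\bar o_K(\lambda_j)$. The sequence of blocks is stationary and ergodic by Assumption 1(i). Hence
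$$\varepsilon^2\sum_{l<J}v_l\to\int_0^t\Big(\|\lambda\|^2-\frac{\bar o_K(\lambda)}K\Big)dr\quad\text{in }L^1 .$$

Taylor's formula gives
$$\big|\mathbb E[e^{i\varepsilon(\xi_l-\hat\xi_l)}\mid\mathcal G]-e^{-\varepsilon^2v_l/2}\big|\le C\varepsilon^3\,\mathbb E[|\xi_l-\hat\xi_l|^3\mid\mathcal G].$$
The sum of these errors over $l<J$ is $O(\varepsilon)$ in $L^1$. Multiplying the conditional characteristic functions, we find
$$\mathbb E[e^{iM^\varepsilon(\lambda)}\mid\mathcal G]-\exp\Big(i\varepsilon\sum_{l<J}\hat\xi_l-\frac12\int_0^t\Big(\|\lambda\|^2-\frac{\bar o_K(\lambda)}K\Big)dr\Big)\to0\quad\text{in }L^1 .$$

By (4.2),
$$\limsup_{\varepsilon\to0}\Big\|\varepsilon\sum_{l<J}\hat\xi_l-N^\varepsilon(\lambda)\Big\|_2\le2\sqrt T\sum_j\delta_K(\lambda_j)^{1/2}.$$
The variable $N^\varepsilon(\lambda)$ is $\mathcal Y^\varepsilon_t$-measurable, and $\delta_K\to0$ by (4.1). Conditioning on $\mathcal Y_t^\varepsilon$ and letting $K\to\infty$ proves (4.3).

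*The joint law.* Taking $t=T$ in (4.3), we get for any two step functions
$$\mathbb E\,e^{iM^\varepsilon(\lambda)+iN^\varepsilon(\lambda')}=e^{-\frac12\int_0^T\langle\lambda,(1-\mathcal O)\lambda\rangle dr}\;\mathbb E\,e^{iN^\varepsilon(\lambda+\lambda')}+o(1).$$
For $\lambda'=0$, the left side tends to $\exp(-\frac12\int_0^T\|\lambda\|^2dr)$, by the case $t=0$. Hence $\mathbb Ee^{iN^\varepsilon(\lambda)}\to\exp(-\frac12\int_0^T\langle\lambda,\mathcal O\lambda\rangle dr)$.

Substituting this back shows that $N^\varepsilon$ and $M^\varepsilon-N^\varepsilon$ converge to independent Brownian motions with covariances $\mathcal O$ and $1-\mathcal O$. By (1.6), this is the law of $(N,M-N)$. The last assertion follows from this independence. ∎

## 5 Homogenisation of the filter

In Sections 5.1 and 5.2 we assume, in addition to Assumptions 1 and 2, that $a,b,s,u,\chi$ vanish for $x$ outside a ball. This restriction is removed in Section 5.3.

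### 5.1 The reference measure

We continue to work under $\mathbb Q$, with $X_0$ independent of the cell system. Let $X^\varepsilon$ solve the first equation of (1.1), and let $X$ and $\bar Y$ be given by the last two equations of (1.4). Set
$$\ell_t^\varepsilon=\int_0^tu(X^\varepsilon,Z^\varepsilon)\cdot dB^\varepsilon-\frac12\int_0^t|u(X^\varepsilon,Z^\varepsilon)|^2dr,\qquad \ell_t=\int_0^t\langle u(X),dM\rangle-\frac12\int_0^t\|u(X)\|^2dr .$$

Since $u$ is bounded, $e^{\ell_T^\varepsilon}$ is bounded in $L^2(\mathbb Q)$ uniformly in $\varepsilon$. By Girsanov's theorem, $\mathbb P^\varepsilon=e^{\ell^\varepsilon_T}\mathbb Q$ realises the model (1.1), and $\mathbb P=e^{\ell_T}\mathbb Q$ realises (1.4) and (1.6).

The next lemma is classical in substance [15]. We need the joint convergence with $M^\varepsilon$.

**Lemma 5.1.** *Let $f=(f_1,\dots,f_r)$ be smooth and compactly supported. Under $\mathbb Q$,*
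$$\Xi^\varepsilon:=(X^\varepsilon,Y^\varepsilon,\ell^\varepsilon,M^\varepsilon(f))\to(X,\bar Y,\ell,M(f))$$
*in law on the space of continuous paths.*

*Proof.* Obtain $\tilde\Xi^\varepsilon$ from $\Xi^\varepsilon$ by adding $\varepsilon\chi(X^\varepsilon,Z^\varepsilon)$ to $X^\varepsilon$ and $\varepsilon\kappa(Z^\varepsilon)$ to $Y^\varepsilon$. In Itô's formula the terms of order $\varepsilon^{-1}$ cancel, and
$$d\tilde\Xi^\varepsilon=\big(A(X^\varepsilon,Z^\varepsilon)+\varepsilon\rho_1\big)dt+\big(\Sigma(X^\varepsilon,Z^\varepsilon)+\varepsilon\rho_2\big)dB^\varepsilon .$$
The rows of $\Sigma(x,\cdot)$ are $S_i(x),\eta_j,u(x),f_l$. The $\mu$-average of $A(x,\cdot)$ is $(\bar b(x),0,-\frac12\|u(x)\|^2,0)$. The terms $A,\Sigma,\rho_1,\rho_2$, and the Lipschitz constants of $A$ and $\Sigma$ in $x$, are bounded by a polynomial in $|Z^\varepsilon|$.

The process $Z^\varepsilon$ is stationary with all moments, so Kolmogorov's criterion makes $\tilde\Xi^\varepsilon$ tight. The variable $\sup_{r\le1}|z_r|$ also has all moments. A union bound over unit intervals of fast time then gives $\sup_{t\le T}|\tilde\Xi^\varepsilon_t-\Xi^\varepsilon_t|\to0$ in probability.

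Write down the martingale problem for $\tilde\Xi^\varepsilon$ and freeze the slow variables on a fine time grid. On each grid interval, the ergodic theorem replaces $A$ and $\Sigma\Sigma^\top$ by their $\mu$-averages. This holds uniformly in the frozen value $x$, by the Lipschitz bound and a finite net. Tightness controls the error made in freezing.

Every limit point thus solves the martingale problem with the averaged coefficients. These have bounded derivatives of all orders, so the diffusion matrix has a Lipschitz square root and the problem is well posed [20]. The process $(X,\bar Y,\ell,M(f))$ solves it. ∎

### 5.2 Convergence of conditional expectations

The limit $X$ is a *strong* solution, that is, a measurable function of $(X_0,M)$. This reduces the filtering problem to Proposition 4.3, and no conditional control of iterated integrals is needed.

**Lemma 5.2.** *Let $\xi^\varepsilon=F(X^\varepsilon,Y^\varepsilon,\ell^\varepsilon_T)$ and $\xi=F(X,\bar Y,\ell_T)$, where $F$ is continuous and $|F|\le C(1+e^{\ell})$. Under $\mathbb Q$, any finite collection of variables of the types*
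$$\xi^\varepsilon,\qquad\mathbb E[\xi^\varepsilon\mid\mathcal Y_t^\varepsilon],\qquad N^\varepsilon_t(f)$$
*converges jointly in law to the corresponding collection $\xi$, $\mathbb E[\xi\mid\mathcal N_t]$, $N_t(f)$.*

*Proof.* Fix $\delta>0$. As $\xi$ is integrable and measurable for $\sigma(X_0,M)$, there is a trigonometric polynomial
$$G(X_0,M)=\sum_lc_l\,e^{i\vartheta_l\cdot X_0+iM(\lambda^l)},\qquad\|\xi-G(X_0,M)\|_1<\delta ,$$
where the step functions $\lambda^l$ have smooth, compactly supported values. Lemma 5.1 and uniform integrability give
$$\lim_{\varepsilon\to0}\|\xi^\varepsilon-G(X_0,M^\varepsilon)\|_1=\|\xi-G(X_0,M)\|_1<\delta .$$
The same bounds hold after conditioning on $\mathcal Y^\varepsilon_t$ and on $\mathcal N_t$, respectively.

By (4.3) and the independence of $X_0$, there is a bounded continuous function $G_t$ of finitely many coordinates such that
$$\mathbb E[G(X_0,M^\varepsilon)\mid\mathcal Y^\varepsilon_t]-G_t(N^\varepsilon)\to0\ \text{ in }L^1,\qquad\mathbb E[G(X_0,M)\mid\mathcal N_t]=G_t(N).$$

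Thus each variable in the collection is, up to $\delta+o(1)$ in $L^1$, a continuous function of finitely many coordinates of $(X_0,M^\varepsilon,N^\varepsilon)$. Its counterpart is, up to $\delta$, the same function of $(X_0,M,N)$. These coordinates converge in law by Proposition 4.3. Now let $\delta\to0$. ∎

### 5.3 Proof of Theorem 1.1

The assertions about $\mathcal O$ are contained in Proposition 4.2.

**Coefficients with compact support.** For a bounded continuous $\Psi$, Bayes' formula gives
$$\boldsymbol\pi^\varepsilon_t(\Psi)=\frac{\mathbb E_{\mathbb Q}[\Psi(X^\varepsilon)e^{\ell_T^\varepsilon}\mid\mathcal Y^\varepsilon_t]}{\mathbb E_{\mathbb Q}[e^{\ell_T^\varepsilon}\mid\mathcal Y_t^\varepsilon]} .$$
The same formula holds for $\boldsymbol\pi_t$, with a strictly positive denominator. By Lemma 5.2, any finite collection of the variables

$$\Psi'(X^\varepsilon,Y^\varepsilon),\qquad\boldsymbol\pi^\varepsilon_t(\Psi),\qquad N_t^\varepsilon(f),\tag{5.1}$$

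with $\Psi,\Psi'$ bounded and continuous, converges in law under $\mathbb Q$, jointly with $e^{\ell^\varepsilon_T}$. The densities are uniformly integrable. Hence the laws of (5.1) under $\mathbb P^\varepsilon$ converge to those of the limiting variables under $\mathbb P$.

**Removing the restriction.** Multiply $a,b,s,u,\chi$ by a smooth, compactly supported function of $x$ that equals one near the ball $\{|x|\le\rho\}$. Drive the modified systems by the same noises as the original ones. By pathwise uniqueness, they agree with (1.1) and with (1.4), (1.6) until the slow variable leaves the ball.

For the limit model, the probability $\delta_\rho$ of reaching $\{|x|\ge\rho\}$ by time $T$ tends to zero as $\rho\to\infty$. By the previous step, the corresponding probability for (1.1) has upper limit at most $\delta_\rho$.

For fixed $\varepsilon$, this coupling also shows that the law of $Y^\varepsilon$ is absolutely continuous with respect to its law under $\mathbb Q$. So $N^\varepsilon$ is well defined, and it is the same function of the data in the original and the modified system. By Lemma 3.1, the modification changes $\boldsymbol\pi_t^\varepsilon(\Psi)$ and $\boldsymbol\pi_t(\Psi)$ by at most $6\|\Psi\|_\infty\delta_\rho+o(1)$ in $L^1$. Letting $\rho\to\infty$ proves the convergence of (5.1) in general. In particular, $(X^\varepsilon,Y^\varepsilon)$ is tight along every sequence $\varepsilon\to0$.

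**Uniformity in time.** Both $Y^\varepsilon$ and $N$ are Brownian motions, cylindrical in the second case, plus a drift of almost surely finite Cameron–Martin norm. Their laws are therefore absolutely continuous with respect to Wiener measures, and all martingales in their filtrations are continuous. Thus $\boldsymbol\pi^\varepsilon$ and $\boldsymbol\pi$ have continuous versions. By Aldous's criterion, the bounded martingales $\boldsymbol\pi^\varepsilon_\cdot(\Psi)$ are tight.

Given $\delta>0$, choose compact sets $C_j$ of paths with $\mathbb P^\varepsilon(X^\varepsilon\notin C_j)\le4^{-j}\delta$ along the sequence. Doob's inequality shows that, with probability at least $1-\delta$,
$$\sup_{t\le T}\boldsymbol\pi_t^\varepsilon(C_j^c)\le2^{-j}\quad\text{for all }j\ge1 .$$
By Prokhorov's theorem, these inequalities confine $\boldsymbol\pi^\varepsilon$ to a compact set. Jakubowski's criterion now gives tightness of $\boldsymbol\pi^\varepsilon$, and (5.1) identifies the limit. All processes are continuous, so the convergence holds in the uniform topology. Finally, $\pi^\varepsilon$ is a continuous function of $\boldsymbol\pi^\varepsilon$. ∎

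### 5.4 Proof of Theorem 1.2

Since $\mathcal O\Pi=\Pi$, we have $\mathcal D=\mathcal O(1-\Pi)$, and $N_t(\Pi f)=M_t(\Pi f)$ is a linear function of $\bar Y_t$. The remaining part of the observation is
$$\nu_t(f):=N_t((1-\Pi)f)=\int_0^t\langle u(X_r),\mathcal Df\rangle\,dr+\nu_t^0(f),$$
where $\nu^0$ is Brownian and $\mathbb E[\nu^0_t(f)\bar W_t(f')]=t\langle\mathcal Df,f'\rangle$.

Suppose that (1.7) holds. Then all $S_i(x)$ and $\eta_j$ lie in $\ker\mathcal D$. So $(X,\bar Y)$ is a function of $X_0$ and the restriction of $\bar W$ to $\ker\mathcal D$, and these are independent of $\nu^0$. The drift of $\nu$ is deterministic. Hence $\nu$ is independent of $(X,\bar Y)$, and $\boldsymbol\pi=\bar{\boldsymbol\pi}$.

For the converse, let $\varphi\in C_c^\infty(\mathbb R^D)$ and $e_t=\varphi(X_t)-\bar\pi_t(\varphi)$. If $\pi=\bar\pi$, then $\mathbb E[e_t\nu_t(f)]=0$ for all $t$.

By the Kushner–Stratonovich equation, $\bar\pi(\varphi)$ is an Itô process with bounded coefficients, driven by $\bar Y$. Its bracket with $\nu(f)$ vanishes because $\mathcal D\eta_j=0$. The drift of $e$ is bounded and $\|\nu_t(f)\|_2=O(\sqrt t)$. The product rule therefore gives
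$$0=\lim_{t\to0}\frac{\mathbb E[e_t\nu_t(f)]}t=\mathrm{Cov}\big(\varphi(X_0),\langle\mathcal Du(X_0),f\rangle\big)+\sum_i\mathbb E\big[\partial_i\varphi(X_0)\langle\mathcal DS_i(X_0),f\rangle\big].$$
Taking $X_0=x$ deterministic yields $\mathcal DS_i(x)=0$. Taking $X_0$ supported on two points then shows that $\mathcal Du$ is constant. ∎

## 6 Examples

In both examples the fast variable starts from $\mu$, and Assumption 1 follows from Proposition A.1.

### 6.1 Physical Brownian motion in a magnetic field

After rescaling, with $\varepsilon^2$ in place of their scale parameter, the model of [6, Section 6.1] reads
$$dx=\theta F(x)\,dt+\varepsilon^{-1}AZ\,dt,\qquad dZ=-\varepsilon^{-2}AZ\,dt+\varepsilon^{-1}dW^1,\qquad dY=dx+R^{1/2}dW^2 .$$
Here $A=\begin{pmatrix}1&\gamma\\-\gamma&1\end{pmatrix}$, $R>0$, and $F$ is smooth and Lipschitz. The parameter $\theta$ may be unknown.

This is (1.1) with
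$$X=(x,\theta),\quad\sigma=(I,0),\quad\Gamma=(0,R^{1/2}I),\quad u=(0,R^{-1/2}\theta F(x)),\quad\chi=(z,0),\quad\kappa=z .$$
The elements $S_i(X)$, $u(X)$ and $\eta_j$ of $H$ are all constant in $z$.

*Proof of Theorem 1.3(a).* It suffices to show that $\mathcal Oe=0$ for every constant vector $e$ with $\eta e=0$, where $\eta=\Gamma+\sigma$. For $r\le t$, solving the linear equation for $z$ gives
$$\mathbb E[y_r\,m_t(e)]=\int_0^rh(v)\,dv,\qquad h(v)=\Gamma e+(I-e^{-Av})\sigma e=-e^{-Av}\sigma e .$$

All variables are jointly Gaussian. The observation noise is independent of $z$, so $\mathrm{Var}(\int_0^t\phi\cdot dy)\ge R\int_0^t|\phi|^2$ for deterministic $\phi$. Hence $n_t(e)=\int_0^t\phi\cdot dy$ for some $\phi\in L^2(0,t)$, and
$$R\int_0^t|\phi|^2\le o_t(e)=\mathbb E[n_t(e)m_t(e)]=\int_0^t\phi\cdot h .$$
It follows that $o_t(e)\le R^{-1}\int_0^\infty|h|^2$. This bound does not depend on $t$, so $\mathcal Oe=0$. ∎

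### 6.2 Homogenisation in a two-scale potential

Each coordinate of the model in [6, Section 6.3] has the form
$$dx=-\theta V'(x)\,dt-\varepsilon^{-1}p'(x/\varepsilon)\,dt+\sqrt2\,dW^1,\qquad dY=dx+\sqrt R\,dW^2 .$$
We take $p$ smooth, $2\pi$-periodic and nonconstant, and $V'$ smooth and Lipschitz. This is (1.1) with $Z=x/\varepsilon \bmod 2\pi$ and
$$a=g=k=-p',\quad b=0,\quad s=\sigma=(\sqrt2,0),\quad\Gamma=(\sqrt2,\sqrt R),\quad u=-\theta V'(x)\,e_1/\sqrt2 .$$
The initial condition is $x_0^\varepsilon=2\pi\varepsilon\lfloor x_0/(2\pi\varepsilon)\rfloor+\varepsilon Z_0$, where $Z_0\in[0,2\pi)$ has law $\mu\propto e^{-p}$.

Let $c=2\pi e^{p}/\int_0^{2\pi}e^p$ and $\mathcal K=\mu(c)=\mu(c^2)$. The corrector satisfies $1+\chi'=c$. Therefore
$$S=\sqrt2\,c\,e_1,\qquad\eta=S+\sqrt R\,e_2,\qquad\|S\|^2=2\mathcal K .$$

The process $z$ has a spectral gap in $L^2(\mu)$. Let $(U_j)$ be a stationary sequence of functionals, where $U_j$ depends only on $z$ and the increments of $B$ on $[jK,(j+2)K]$. The Markov property and the gap give

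$$\mathrm{Var}\Big(\sum_{j<J}U_j\Big)\le C_K\,J\,\mathbb EU_0^2 .\tag{6.1}$$

The constant $C_K$ does not depend on $R$ and is bounded for $K\ge1$. Below, increments of $z$ refer to its lift to $\mathbb R$.

**Lemma 6.1.** *For every $R>0$, $\langle S,\mathcal DS\rangle>0$.*

*Proof.* Let
$$f=S-\frac{2\mathcal K}{\sqrt R}\,e_2=\Big(1+\frac{2\mathcal K}R\Big)S-\frac{2\mathcal K}R\,\eta .$$
Then $f\perp\eta$, so $\langle f,\mathcal Of\rangle=(1+2\mathcal K/R)^2\langle S,\mathcal DS\rangle$. We exhibit a statistic of $y$ that detects the direction $f$.

Let $\mathbb Q_\lambda$ be the measure whose density is the stochastic exponential of $\lambda m(f)$. Under $\mathbb Q_\lambda$, the process $z$ has drift $v=-p'+2\lambda c$. It is still stationary with law $\mu$, because $ce^{-p}$ is constant.

Moreover, $y_t$ is the sum of the centred variable $z_t-z_0-2\lambda\mathcal Kt$ and an independent centred Gaussian. Hence $\mathbb E_\lambda y_t^3$ is the third cumulant of $\Delta=z_t-z_0$. Iterating the generator $\partial^2+v\partial$ gives
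$$
\begin{aligned}
\mathbb E_\lambda\Delta&=t\,\mu(v),\\
\mathbb E_\lambda\Delta^2&=2t+t^2\mu(2v'+v^2)+O(t^3),\\
\mathbb E_\lambda\Delta^3&=6t^2\mu(v)+t^3\mu(7v''+9vv'+v^3)+O(t^4).
\end{aligned}
$$
The $\lambda$-derivatives of the remainders at $\lambda=0$ have the same orders, by the integral form of the remainder and Girsanov's formula. Invariance of $\mu$ gives $\mu(v''+vv')=0$. Thus
$$\mathbb E_\lambda y_t^3=t^3\big[\mu(2vv'+v^3)-3\mu(v)\mu(2v'+v^2)+2\mu(v)^3\big]+O(t^4).$$

We differentiate, using $\mu(v)=2\lambda\mathcal K$ and the identity $\mu(G')=\mu(p'G)$ for periodic $G$. The result is
$$\gamma_t:=\partial_\lambda\mathbb E_\lambda y_t^3\big|_{\lambda=0}=2t^3\big[\mu(c\,p'^2)+3\mathcal K\,\mu(p'^2)\big]+O(t^4).$$
Since $p$ is not constant, we can fix $t>0$ with $\gamma_t>0$.

Let $U=\sum_{j<J}(y_{(j+1)t}-y_{jt})^3$. Stationarity under $\mathbb Q_\lambda$ and (6.1) give
$$J\gamma_t=\mathbb E[U\,m_{Jt}(f)]=\mathrm{Cov}(U,n_{Jt}(f))\le(CJ)^{1/2}\,o_{Jt}(f)^{1/2}.$$
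Therefore $\langle f,\mathcal Of\rangle\ge\gamma_t^2/(Ct)>0$. ∎

For small $R$, the periodic structure allows the observation noise itself to be tracked, as in a phase-locked loop.

**Lemma 6.2.** *As $R\to0$, $\langle e_2,(1-\mathcal O)e_2\rangle\to0$.*

*Proof.* We have $m_t(e_2)=B^2_t$ and $y_t=z_t-z_0+\sqrt RB_t^2$, where $B^2$ is the second component of $B$. As $\mu$ is not uniform, there is an integer $\omega\ge1$ with $\hat\mu=\mu(e^{i\omega z})\ne0$. Fix $\rho>0$, and let $K=\rho^2/R$ and $K_0=R^{-1/2}$. For small $R$ we have $1\le K_0\le K$. Define
$$A_j=\frac1{K_0}\int_{jK}^{jK+K_0}e^{i\omega y_r}dr,\qquad F_j=\frac1\omega\operatorname{Arg}\big(A_{j+1}\overline{A_j}\big),\qquad U_j=F_j-\sqrt R\,\big(B^2_{(j+1)K}-B^2_{jK}\big),$$
with $\operatorname{Arg}\in(-\pi,\pi]$ and $\operatorname{Arg}0=0$. The $F_j$ are functions of the increments of $y$, and (6.1) applies to $(U_j)$.

Estimate $\sqrt RB^2_{JK}$ by $\sum_{j<J}(F_j-\mathbb EU_j)$, which is $\mathcal Y_{(J+1)K}$-measurable. The conditional expectation does at least as well. Dividing by $JK$ and letting $J\to\infty$, we obtain
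$$\langle e_2,(1-\mathcal O)e_2\rangle\le\frac{C\,\mathbb EU_0^2}{RK}=\frac{C\,\mathbb EU_0^2}{\rho^2}.$$

As $R\to0$, we have $K_0\to\infty$ and $RK_0\to0$. By stationarity and the ergodic theorem,
$$A_j\exp\big(i\omega(z_0-\sqrt RB^2_{jK})\big)\to\hat\mu\quad\text{in probability},\qquad j=0,1 .$$
Put $G=\sqrt RB_K^2\sim\mathcal N(0,\rho^2)$. Then $A_1\overline{A_0}\,e^{-i\omega G}\to|\hat\mu|^2>0$ in probability.

On the event $\{|G|<\pi/\omega\}$, the variable $U_0=F_0-G$ is therefore bounded and tends to zero in probability. On the complement, $|U_0|\le2|G|$. Hence
$$\limsup_{R\to0}\langle e_2,(1-\mathcal O)e_2\rangle\le4C\rho^{-2}\,\mathbb E\big[G^2;\,|G|\ge\pi/\omega\big].$$
The right side tends to zero as $\rho\to0$. ∎

*Proof of Theorem 1.3(b).* Lemma 6.1 shows that (1.7) fails. Now let $V(x)=x^2/2$, let $\theta$ be known and let $X_0=0$. Then $u(x)=x\,w$ with $w=-\theta e_1/\sqrt2$, and the limit model is linear and Gaussian with finitely many relevant channels.

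The Kalman–Bucy equation for correlated noise shows that $P$ and $\bar P$ solve
$$
\begin{aligned}
\dot P&=2P\langle S,w\rangle+\|S\|^2-\langle S+Pw,\mathcal A(S+Pw)\rangle\\
&=\langle S,(1-\mathcal A)S\rangle+2P\langle S,(1-\mathcal A)w\rangle-P^2\langle w,\mathcal Aw\rangle,\qquad P(0)=0,
\end{aligned}
$$
with $\mathcal A=\mathcal O$ and $\mathcal A=\Pi$, respectively. The right side for $\mathcal O$ is at most the one for $\Pi$. By Lemma 6.1, it is strictly smaller at $P=0$. So $P(t)<\bar P(t)$ for small $t>0$, and then for all $t>0$ by comparison and uniqueness.

In both cases $(1-\mathcal A)\eta=0$, and so $(1-\mathcal A)S=-\sqrt R\,(1-\mathcal A)e_2$. The constant term in the equation is thus $R\langle e_2,(1-\mathcal A)e_2\rangle$. The coefficient of $P$ is $O(\sqrt R)$, and the coefficient of $P^2$ is bounded. As $R\to0$, the solution therefore equals
$$(1+o(1))\,tR\,\langle e_2,(1-\mathcal A)e_2\rangle .$$
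We have $\langle e_2,(1-\Pi)e_2\rangle=2\mathcal K/(2\mathcal K+R)\to1$, while Lemma 6.2 applies to $\mathcal A=\mathcal O$. Hence $P(t)/\bar P(t)\to0$. ∎

## Appendix A. Stability of the cell filter

**Proposition A.1.** *Let the coefficients of (1.2) be smooth, and let $z$ be non-explosive with invariant law $\mu$. Suppose that the matrix $\binom{\sigma(z)}{\Gamma}$ has full row rank for every $z$, and that either $\sigma$ is constant or $\mathcal Z$ is a torus. Then $(z_{iK})_{i\ge0}$ is ergodic for every $K\in\mathbb N$, and $\beta(K)\to0$.*

*Proof.* **Positive transition densities.** By the rank condition and Girsanov's theorem, the law of $(z,y)$ on $[0,1]$ given $z_0$ is equivalent to that of the system without drifts. In that system $y$ is a Brownian motion. Moreover, the law of $z_1$ given $(z_0,y)$ is equivalent to Lebesgue measure, for the following reasons.

- If $\sigma$ is constant, this law is a nondegenerate Gaussian, wrapped in the case of a torus.
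- On a torus, write $dz=\gamma(z)\,dy+\sigma^\perp(z)\,dB^\perp$, with $B^\perp$ independent of $y$ and $\sigma^\perp(\sigma^\perp)^\top>0$. Let $\psi_t$ be the stochastic flow of diffeomorphisms generated by $\gamma\circ dy$ [11]. By the Itô–Wentzell formula, $\psi_t^{-1}(z_t)$ is, given $y$, a uniformly elliptic diffusion whose coefficients are smooth in space and continuous in time. It therefore has a positive density.

Let $w_j$ be the pair formed by the increments of $y$ on $[j-1,j]$ and by $z_j$. We have shown that $w_1$, given $z_0=z$, has law $q(z,w)\Lambda(dw)$, for a probability measure $\Lambda$ and a density $q>0$. In particular, each chain $(z_{iK})$ has positive transition densities and is ergodic.

**A reverse martingale.** Let
$$R_K=\mathrm{Law}(z_0\mid\mathcal Y_K,z_K)=\mathrm{Law}(z_0\mid\mathcal Y_K\vee\mathcal F^K).$$
The $\sigma$-fields $\mathcal Y_K\vee\mathcal F^K$ decrease in $K$, and $R_1\ll\mu$. So $(R_K)$ is an $L^1(\mu)$-valued reverse martingale, and
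$$\Delta_K:=\mathbb E\|R_K-R_{K+1}\|_{TV}\to0 .$$

Write $R_K=r_K(z_K)$, where the random function $r_K$ is $\mathcal Y_K$-measurable, and let $\nu_K=\mathrm{Law}(z_K\mid\mathcal Y_K)$. Let $z'$ be a conditionally independent copy of $z_K$ given $(\mathcal Y_K,w_{K+1})$. Since $R_{K+1}$ is measurable for this conditioning,
$$\mathbb E\|r_K(z_K)-r_K(z')\|_{TV}\le2\Delta_K .$$

**Overlap.** Put $\bar q(w)=\int q(z,w)\,\nu_K(dz)$. Given $\mathcal Y_K$, the pair $(z_K,z')$ has the density
$$J(z,z')=\int\frac{q(z,w)\,q(z',w)}{\bar q(w)}\,\Lambda(dw)\ \ge\ \Big(\int\sqrt{q(z,w)\,q(z',w)}\,\Lambda(dw)\Big)^2$$
with respect to $\nu_K\otimes\nu_K$. The inequality is Cauchy–Schwarz, using $\int\bar q\,d\Lambda=1$.

For $\alpha>0$ let $E_\alpha=\{z:\Lambda(q(z,\cdot)\ge\alpha)\ge3/4\}$. Then $J\ge\alpha^2/4$ on $E_\alpha\times E_\alpha$, and $\mu(E_\alpha)\to1$ as $\alpha\to0$. Since $\mathbb E\nu_K=\mu$, we conclude that
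$$\beta(K)\le\mathbb E\iint\|r_K(z)-r_K(z')\|_{TV}\,\nu_K(dz)\,\nu_K(dz')\le4\mu(E_\alpha^c)+8\alpha^{-2}\Delta_K .$$
Let $K\to\infty$ and then $\alpha\to0$. ∎

## References

[1] D. Aldous. Stopping times and tightness II. *Ann. Probab.* 17, 1989.

[2] R. Beeson, N. Sri Namachchivaya and N. Perkowski. Approximation of the filter equation for multiple timescale, correlated, nonlinear systems. *SIAM J. Math. Anal.* 54, 2022.

[3] A. Bensoussan and G. L. Blankenship. Nonlinear filtering with homogenization. *Stochastics* 17, 1986.

[4] P. J. Bickel and Y. Ritov. Inference in hidden Markov models I: local asymptotic normality in the stationary case. *Bernoulli* 2, 1996.

[5] J. M. C. Clark. The design of robust approximations to the stochastic differential equations of nonlinear filtering. In *Communication Systems and Random Process Theory*. Sijthoff & Noordhoff, 1978.

[6] M. Coghi, T. Nilssen, N. Nüsken and S. Reich. Rough McKean–Vlasov dynamics for robust ensemble Kalman filtering. arXiv:2107.06621, 2021.

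[7] D. Crisan, J. Diehl, P. K. Friz and H. Oberhauser. Robust filtering: correlated noise and multidimensional observation. *Ann. Appl. Probab.* 23, 2013.

[8] E. M. Goggin. Convergence of filters with applications to the Kalman–Bucy case. *IEEE Trans. Inform. Theory* 38, 1992.

[9] P. Imkeller, N. Sri Namachchivaya, N. Perkowski and H. C. Yeong. Dimensional reduction in nonlinear filtering: a homogenization approach. *Ann. Appl. Probab.* 23, 2013.

[10] A. Jakubowski. On the Skorokhod topology. *Ann. Inst. H. Poincaré Probab. Statist.* 22, 1986.

[11] H. Kunita. *Stochastic Flows and Stochastic Differential Equations*. Cambridge University Press, 1990.

[12] H. J. Kushner. *Weak Convergence Methods and Singularly Perturbed Stochastic Control and Filtering Problems*. Birkhäuser, 1990.

[13] L. Le Cam and G. L. Yang. On the preservation of local asymptotic normality under information loss. *Ann. Statist.* 16, 1988.

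[14] R. Liptser and O. Zeitouni. Robust diffusion approximation for nonlinear filtering. *J. Math. Systems Estim. Control* 8, 1998.

[15] G. C. Papanicolaou, D. W. Stroock and S. R. S. Varadhan. Martingale approach to some limit theorems. In *Duke Turbulence Conference*, 1977.

[16] J. H. Park, R. B. Sowers and N. Sri Namachchivaya. Dimensional reduction in nonlinear filtering. *Nonlinearity* 23, 2010.

[17] G. A. Pavliotis and A. M. Stuart. Parameter estimation for multiscale diffusions. *J. Stat. Phys.* 127, 2007.

[18] H. Qiao. Convergence of nonlinear filterings for multiscale systems with correlated Lévy noises. arXiv:1910.09265, 2019.

[19] S. Reich. Robust parameter estimation using the ensemble Kalman filter. arXiv:2201.00611, 2022.

[20] D. W. Stroock and S. R. S. Varadhan. *Multidimensional Diffusion Processes*. Springer, 1979.

[21] X. T. Tong and R. van Handel. Ergodicity and stability of the conditional distributions of nondegenerate Markov chains. *Ann. Appl. Probab.* 22, 2012.

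[22] R. van Handel. The stability of conditional Markov processes and Markov chains in random environments. *Ann. Probab.* 37, 2009.
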